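\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\rp}{\mathbb{RP}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Lagrangian projective planes in rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Lagrangian real projective planes in all symplectic blow-ups of
$\cp^2$, and determine the closed $4$-manifolds in which the symplectic
triangle inequality holds.
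\end{abstract}

\maketitle

\section{Statement of the main result}

We ask which symplectic blow-ups of $\cp^2$, or of the ball, contain an
embedded Lagrangian $\rp^2$, and how many different ones they contain.
Let $X_n$ be the $n$-fold blow-up of $\cp^2$, $n\ge1$, and let $\om$ be any
symplectic form on it. After rescaling $\om$, one can choose the line class
$H$ and the exceptional classes $E_1,\dots,E_n$ so that
\begin{equation}\label{reduced}
[\om]=H-\sum\mu_iE_i,\qquad \mu_1\ge\dots\ge\mu_n>0,\qquad
\mu_1+\mu_2+\mu_3\le1 ,
\end{equation}
where $\mu_i=0$ for $i>n$. Let $W_n$ be the group generated by the
reflections in the classes $E_i-E_j$ and $H-E_i-E_j-E_k$. Let
$\cP_n\subset H_2(X_n;\zz)$ consist of
\begin{enumerate}
\item[(a)] the class $2E_1-H$;
\item[(b)] the classes $E_i-E_j-E_k$ with $i<j<k$;
\item[(c)] the classes $S$ in the $W_n$-orbit of $H-E_1-E_2-E_3-E_4$ with
$S\cdot H>0$.
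\end{enumerate}
All of them have square $-3$. We will show that Lagrangian projective planes
correspond to those of negative area.

\begin{thm}\label{main}
To each embedded Lagrangian $L\cong\rp^2$ in $(X_n,\om)$ one can attach a
class $S_L\in\cP_n$, congruent to $[L]$ modulo $2$, with the following
properties.
\begin{enumerate}
\item[(i)] A class $S\in\cP_n$ equals $S_L$ for some $L$ if and only if
$\om(S)<0$.
\item[(ii)] These conditions are equivalent: $S_L=S_{L'}$; $L$ and $L'$ are
smoothly isotopic; a symplectomorphism acting trivially on homology takes
$L$ to $L'$.
\end{enumerate}
\end{thm}

Only finitely many classes need to be tested. Indeed, if $a=S\cdot H>0$ and
$\om(S)<0$, then the Cauchy--Schwarz inequality gives $a^2+3<3/[\om]^2$.
When $c_1\cdot[\om]\ge0$ the list is short. Write $E_I=\sum_{i\in I}E_i$ and
$\mu_I=\sum_{i\in I}\mu_i$.

\begin{cor}\label{explicit}
\textup{(i)} Suppose that $\sum\mu_i\le3$, as is always the case for $n\le9$.
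A mod $2$ class contains a Lagrangian $\rp^2$ if and only if it appears in
the table below and the corresponding inequality holds. This Lagrangian is
unique in the sense of Theorem~\ref{main}\textup{(ii)}.
\[
\begin{array}{ll|l}
H & & 2\mu_1<1\\
E_i+E_j+E_k, & i<j<k & \mu_i<\mu_j+\mu_k\\
H+E_I, & |I|=4 & 1<\mu_I\\
E_I, & |I|=7 & 2<\mu_I\\
H+E_I, & |I|=8 & 3<\mu_I+2\mu_l\ \text{ for some } l\notin I
\end{array}
\]

\textup{(ii)} For every $n\ge10$ and every $N$, there is a symplectic form on
$X_n$ with $N$ homologous Lagrangian $\rp^2$'s, no two of which are smoothly
isotopic.

\textup{(iii)} For arbitrary $n$ and $\om$, there is no Lagrangian $\rp^2$ in
$(X_n,\om)$ if and only if $2\mu_1\ge1$, $\mu_1+\mu_2+\mu_3+\mu_4\le1$, and
$\mu_i\ge\mu_{i+1}+\mu_{i+2}$ for all $i$.
\end{cor}

Next, let $B$ be the open symplectic ball of size $1$, and let
$B_n(\mu_1,\dots,\mu_n)$ be its blow-up along $n$ disjoint closed balls of
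sizes $\mu_i$. Here \eqref{reduced} is not assumed.

\begin{cor}\label{ball}
Every Lagrangian $\rp^2$ in $B_n(\mu_1,\dots,\mu_n)$ lies in a class
$E_i+E_j+E_k$ with distinct $i,j,k$. Put $\sigma=\frac12(\mu_i+\mu_j+\mu_k)$.
This class contains a Lagrangian $\rp^2$ if and only if the $n+1$ numbers
\begin{equation}\label{sizes}
\sigma,\quad \sigma-\mu_i,\quad \sigma-\mu_j,\quad \sigma-\mu_k,\quad
\mu_l\ \ (l\ne i,j,k)
\end{equation}
are positive and closed balls of these sizes embed disjointly in $B$. If the
three largest $\mu$'s have sum at most $1$, positivity alone suffices.
\end{cor}

Positivity of \eqref{sizes} is the triangle inequality for
$\mu_i,\mu_j,\mu_k$. It is not sufficient in general: by Gromov's two-ball
theorem, $B_4(\mu,\mu,\mu,\mu)$ has no Lagrangian $\rp^2$ when
$\frac25\le\mu<\frac12$. Our last result says exactly in which closed
manifolds it is necessary.

\begin{thm}\label{universal}
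Let $L$ be a Lagrangian $\rp^2$ in a closed symplectic $4$-manifold $X$.
Suppose that $X$ is not diffeomorphic to any $X_n$ with $n\ge10$. If
$[L]\equiv E_1+E_2+E_3$ for pairwise orthogonal exceptional classes $E_i$,
then their areas satisfy the strict triangle inequalities. In contrast, if
$X\cong X_n$ with $n\ge10$, then $[L]$ is always the sum of such a triple
whose areas violate them.
\end{thm}

Corollary~\ref{ball} for $n=3$, where the packing condition is automatic, is
the theorem of Shevchishin and Smirnov \cite{SS}. Their method, the rational
blow-up, goes back to Borman, Li and Wu \cite{BLW}, and we use it as well.
Adaloglou \cite{Ada} applied it to disjunction problems and to pinwheels.
Adaloglou and Hauber \cite{AH} found the inequality $2\mu_1<1$ for $n=1$, and
so answered a question of Kronheimer. Dai, Ho and Li \cite{DHL} studied which
classes contain non-orientable Lagrangians when the form is allowed to vary.

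In \cite{BLW}, Lagrangian projective planes in $X_n$ are related to ball
packings of $\cp^2\setminus\rp^2$. The sizes of the balls depend on a basis
which is not known in advance, and for $n\ge9$ there are infinitely many
candidates. Uniqueness for $n\le8$ is \cite[Theorem 1.3]{BLW}. For $n\ge10$
that paper gives homologous, non-isotopic projective planes which are
Lagrangian for two \emph{different} forms, and it leaves open whether this
can happen for a single form. Corollary~\ref{explicit} shows that it happens
precisely when $n\ge10$. We do not address the finer classification up to
Hamiltonian isotopy.

\section{Preliminaries}

\subsection{Rational surfaces}
We identify $H_2$ with $H^2$ and use one letter for an oriented surface and
its class. We write $K=-c_1$ for the canonical class. An \emph{exceptional}
sphere is an embedded symplectic sphere of square $-1$, and its class is also
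called exceptional.

A \emph{marking} of a symplectic manifold $X\cong X_n$ is an orthogonal basis
$H,E_1,\dots,E_n$ of $H_2(X;\zz)$ such that the $E_i$ are exceptional and
$K=-3H+\sum E_i$. The class $aH-\sum b_iE_i$ has \emph{degree} $a$. It is
\emph{reduced} if $b_1\ge\dots\ge b_n\ge0$ and $b_1+b_2+b_3\le a$. We use the
following known results.

\begin{enumerate}
\item[(F1)] In a closed symplectic $4$-manifold, the class $E$ of a smoothly
embedded sphere with $E^2=K\cdot E=-1$ is exceptional \cite{Li,LL}.

\item[(F2)] Every symplectic form on $X_n$ is reduced in some marking. The
elements of $W_n$ are induced by diffeomorphisms, and they take markings to
markings. Any two marked symplectic manifolds with the same $n$ are related
by a diffeomorphism matching the markings. It can be chosen symplectic if the
periods agree \cite{Mc2,LL,KK}.

\item[(F3)] The classes of symplectic forms on $X\cong X_n$ with canonical
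class $K$ make up the open cone
\[
\cC(X)=\{x:\ x^2>0,\ x\cdot H>0,\ x\cdot E>0
\text{ for all exceptional }E\}.
\]
Each of them contains a form deformation equivalent to the given one
\cite{LL}. For $n\ge3$, every reduced class with $b_n>0$ and positive square
lies in $\cC(X)$ \cite{KK}. The class $H-\sum\nu_iE_i$ lies in $\cC(X)$ if
and only if all $\nu_i>0$ and closed balls of sizes $\nu_i$ embed disjointly
in $B$ \cite{MP,Mc2}.

\item[(F4)] Let $V$ be a disjoint union of symplectic surfaces in a closed
$(M,\om)$ with $b^+=1$. Let $\om'$ be deformation equivalent to $\om$ and
positive on the class of each component of $V$. Then $V$ is smoothly isotopic
to an $\om'$-symplectic surface \cite[Theorem 1.3]{DLW}.
\end{enumerate}

We also use the light cone lemma: two non-zero classes of non-negative square
and positive area pair non-negatively, and positively if one of the squares
is positive.

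Put $P_0=H$, $P_1=H-E_1$, $P_2=2H-E_1-E_2$, and $P_k=-K+\sum_{i>k}E_i$ for
$k\ge3$. The first three classes lie in the closure of $\cC(X)$. A class
\eqref{reduced} can be written as
\begin{equation}\label{gens}
[\om]=\sum_{k=0}^n t_kP_k,\qquad t_k\ge0,\qquad \sum_{k\ge3}t_k=\mu_3 ,
\end{equation}
with $t_0=1-\mu_1-\mu_2-\mu_3$ and $t_k=\mu_k-\mu_{k+1}$ for $k\ge1$.

\subsection{Holomorphic spheres}
Let $Z$ be an embedded symplectic sphere with $Z^2\le-2$ in a closed
symplectic $4$-manifold $M$. Choose a tame $J$ which is generic among those
making $Z$ holomorphic. Call a simple $J$-holomorphic sphere $C\ne Z$
\emph{ordinary}. Its index is $2c_1(C)-2$, so $c_1(C)\ge1$, and this remains
true along a generic path of such $J$. We have $C\cdot Z\ge0$. By adjunction,
either $C^2\ge0$ or $C$ is an exceptional sphere. In particular, if
$M\cong X_n$, then $x\cdot C>0$ for all $x\in\cC(M)$. The next lemma is of a
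familiar kind; compare \cite{MO}.

\begin{lem}\label{curves}
Let $E$ be an exceptional class of $M$.
\begin{enumerate}
\item[(1)] $E=mZ+C_1+\dots+C_r$, where $m\ge0$, $r\ge1$, and the $C_j$ are
ordinary spheres, not necessarily distinct.
\item[(2)] $E\cdot C\ge0$ for every ordinary sphere $C$ whose class is not
$E$.
\item[(3)] If $E\cdot Z\ge0$, then $E$ is the class of an embedded ordinary
sphere.
\item[(4)] Any two exceptional spheres of class $E$ in $M\setminus Z$ are
Hamiltonian isotopic there.
\end{enumerate}
\end{lem}

\begin{proof}
For a generic almost complex structure, $E$ has an embedded holomorphic
representative. Gromov compactness then gives (1), and $r\ge1$ because
$c_1(Z)\le0$.

A simple sphere $C$ with $c_1(C)\ge1$ can be perturbed, together with $J$, to
an immersed one, which is automatically regular \cite{Mc1,HLS}. It therefore
persists when we pass to a generic almost complex structure. Now $E$ and $C$
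are both holomorphic, and (2) is positivity of intersections.

If $E\cdot Z\ge0$, then $-1=mE\cdot Z+\sum E\cdot C_j$ and (2) show that some
$C_j$ has class $E$. This is (3). For (4), take a generic path $J_t$ whose
endpoints make the two given spheres holomorphic. The proof of (3) applies to
each $J_t$. The resulting spheres are unique, regular and disjoint from $Z$.
They form a symplectic isotopy, which extends to a Hamiltonian one.
\end{proof}

\subsection{Symplectic rational blow-up}
Let $\Sigma$ be a symplectic $(-4)$-sphere of area $4\eps$ in a closed
manifold $(\wt X,\wt\om)$. The symplectic sum of $\wt X$ and $\cp^2$ along
$\Sigma$ and a conic is the \emph{rational blow-down} $(X,\om)$. It contains
a Lagrangian $L\cong\rp^2$, and $\wt X\setminus\Sigma$ is the complement of a
closed tubular neighbourhood of $L$. By symplectic cutting, every Lagrangian
$\rp^2$ arises in this way for all small $\eps$; see \cite{BLW,SS}. We call
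$(\wt X,\Sigma)$ a \emph{rational blow-up} of $L$. There is an orthogonal
splitting
\begin{equation}\label{split}
H_2(\wt X;\qq)=H_2(X;\qq)\oplus\qq\,\Sigma,\qquad
[\wt\om]=[\om]-\eps\Sigma,\qquad \wt K=K-\tfrac12\Sigma .
\end{equation}
Since $H_2(X,X\setminus L;\zz)=\zz_2$, twice an integral class of $X$ is
integral in $\wt X$. If $X\cong X_n$ with $n\ge1$, then $\wt X\cong X_{n+1}$,
by \cite[Theorem 1.1]{D2}; see \cite[Lemma 2.3]{BLW}.

The basic invariant of $L$ will be the set
\[
\cS(L)=\bigl\{-2F-\tfrac12\Sigma:\ F\text{ is an exceptional class of }\wt X,
\ F\cdot\Sigma=1\bigr\}.
\]
Each $S=-2F-\frac12\Sigma$ in this set is orthogonal to $\Sigma$, so it lies
in $H_2(X;\qq)$. It satisfies $S^2=-3$, $K\cdot S=1$ and
\begin{equation}\label{negative}
\om(S)=-2\bigl(\wt\om(F)+\eps\bigr)<0 .
\end{equation}

\begin{lem}\label{invariance}
If a diffeomorphism $g$ of $X$ acts trivially on homology and takes $L$ to a
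Lagrangian $L'$, then $\cS(L)=\cS(L')$. In particular, $\cS(L)$ does not
depend on the choice of the rational blow-up.
\end{lem}

\begin{proof}
We may assume that $g$ matches the tubular neighbourhoods. Their boundary is
the lens space $L(4,1)$. Each diffeomorphism of it is isotopic to the
identity or to complex conjugation \cite{Bon}, and so extends over the disc
bundle of Euler number $-4$. We get a diffeomorphism $\wt X\to\wt X'$ which
is the identity on $H_2(X;\qq)$ and sends $\Sigma$ to $\pm\Sigma'$.

Let $S\in\cS(L)$ and $F=-\frac12S-\frac14\Sigma$. If the sign were minus, the
image of $F$ would have square $-1$ and pair to zero with the characteristic
class $\wt K'$. So the sign is plus. The image of $F$ is then exceptional by
(F1), and $S\in\cS(L')$. The opposite inclusion follows by symmetry.
\end{proof}

Fix $S=-2F-\frac12\Sigma\in\cS(L)$. By Lemma~\ref{curves}(3), $F$ is
represented by an exceptional sphere meeting $\Sigma$ once, transversely. Let
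$Y$ be the symplectic blow-down of $F$. Then $\Sigma$ becomes a symplectic
$(-3)$-sphere $S_Y\subset Y$, of class $\Sigma+F$ in $H_2(Y)=F^\perp$. Gompf
observed that $Y$ is diffeomorphic to $X$; see \cite[Lemma 5.1]{Gm} and
\cite{D2}. The passage from $Y$ to $X$ is the simplest antiflip
\cite{EU,PSU}. We need to know its effect on homology.

\begin{lem}\label{flip}
There is a diffeomorphism $\phi\colon Y\to X$ such that, on rational
homology, $\phi_*$ is the identity on $\{\Sigma,F\}^\perp$, $\phi_*S_Y=S$ and
$\phi_*K_Y=K$. The sphere $\phi(S_Y)$ is homologous to $L$ modulo $2$.
\end{lem}

\begin{proof}
We start with a model. Take the Hirzebruch surface $\ff_4$ with its negative
section $\Sigma$, and blow up a point on a disjoint section. Let $Q$ and $F$
be the proper transforms of this section and of the fibre through the point.
Blowing down $F$ gives $\ff_3$, in which $Q$ is a section of square $3$.
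Hence the complement $N$ of a tubular neighbourhood $U$ of $Q$ is a regular
neighbourhood of $\Sigma\cup F$.

Rationally blowing down $\Sigma$ instead gives $\cp^2$ blown up at a point of
a conic. This is $\ff_1$, and $Q$ is again a section of square $3$. Two
$S^2$-bundles over $S^2$ with sections of equal square are diffeomorphic as
pairs. By uniqueness of tubular neighbourhoods, the diffeomorphism can be
taken to be the identity on $U$. Thus the two surgeries on $N$ give manifolds
which are diffeomorphic relative to the boundary. Both are the disc bundle
$N'$ of Euler number $-3$.

Apply this to a neighbourhood of $\Sigma\cup F$ in $\wt X$, and extend by the
identity to get $\phi$. Then $\phi_*$ fixes $\{\Sigma,F\}^\perp$, so
$\phi_*S_Y=\pm S$. Let $K_0$ be the projection of $\wt K$ to
$\{\Sigma,F\}^\perp$. We have $K_Y=K_0-\frac13S_Y$ and $K=K_0-\frac13S$. If
$\phi_*S_Y=-S$, then the integral class $\phi_*K_Y-K=\frac23S$ has square
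$-\frac43$, which is absurd. So $\phi_*S_Y=S$ and $\phi_*K_Y=K$. Finally, $L$
lies in $N'$ and has odd self-intersection, so it generates
$H_2(N';\zz_2)=\zz_2$.
\end{proof}

The composition of $\phi_*^{-1}$ with the inclusion of $H_2(Y)$ in
$H_2(\wt X)$ is
\begin{equation}\label{iota}
\iota(A)=A-(A\cdot S)\bigl(F+\tfrac12\Sigma\bigr)
=A+(A\cdot S)\bigl(\tfrac12S-\tfrac14\Sigma\bigr).
\end{equation}
By (F1), $\iota$ is a bijection from the exceptional classes of $X$ to those
of $\wt X$ orthogonal to $F$. We record two consequences. First, let $G$ be
exceptional in $X$ with $G\cdot S=1$. Then $\iota G\cdot\Sigma=1$ and
$-2\iota G-\frac12\Sigma=-S-2G$, so
\begin{equation}\label{mutation}
-S-2G\in\cS(L).
\end{equation}
Second, if $H,E_1,\dots,E_n$ is a marking of $X\cong X_n$, then
\begin{equation}\label{marking}
\iota H,\ \iota E_1,\ \dots,\ \iota E_n,\ F
\end{equation}
is a marking of $\wt X$. In terms of the splitting \eqref{split} it depends
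only on $S$. By (F1) and (F2), a marking determines all exceptional classes.
Hence \emph{for $X\cong X_n$ the set $\cS(L)$ is determined by any one of its
elements}.

\begin{lem}\label{cone}
Let $X\cong X_n$, and let $x$ be a class of positive square in the closure of
$\cC(X)$. If $x\cdot S\le0$ for all $S\in\cS(L)$, then $x$ is non-negative on
the exceptional classes of $\wt X$. If $x\in\cC(X)$ and $x\cdot S<0$ for all
$S\in\cS(L)$, then $x\in\cC(\wt X)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{curves}(1) with $Z=\Sigma$. As $x\cdot\Sigma=0$, it suffices
to show that $x\cdot C\ge0$, respectively $x\cdot C>0$, for each ordinary
sphere $C$. Put $k=C\cdot\Sigma\ge0$. The projection $D=C+\frac k4\Sigma$ of
$C$ to $H_2(X;\qq)$ satisfies
\[
D^2=C^2+\tfrac14k^2,\qquad \om(D)=\wt\om(C)+k\eps>0 .
\]
If $D^2\ge0$, then $x\cdot C=x\cdot D>0$ by the light cone lemma. Otherwise
$C$ is exceptional and $k\le1$. If $k=0$, then $C$ is an exceptional sphere
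of $X$. If $k=1$, then $-2D\in\cS(L)$. The hypotheses cover both cases.
\end{proof}

\subsection{Lattice calculation}
Let $X\cong X_n$ be marked. A \emph{$(-3)$-class} is the class of an embedded
sphere of square $-3$ which is symplectic for some form with canonical class
$K$. The group $W_n$ preserves the set of such classes. By Lemma~\ref{flip},
this set contains $\cS(L)$. It also contains $\cP_n$: take the negative
section of $\ff_3$, an exceptional curve blown up twice, or a line blown up
four times, and make the remaining blow-ups elsewhere.

A $(-3)$-class $S=aH-\sum b_iE_i$ satisfies
\begin{equation}\label{numerics}
\sum b_i=3a+1,\qquad \sum b_i^2=a^2+3 .
\end{equation}
In particular, the $(-3)$-classes of degree $0$ have the form $E_i-E_j-E_k$.

We will need the identity behind Noether's classical inequality. For any
class $A=aH-\sum b_iE_i$, with $\delta=a-b_1-b_2-b_3$, direct expansion gives
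\begin{equation}\label{noether}
A^2+b_3\,K\cdot A=2(b_1b_2-b_3^2)+\delta(\delta+2b_1+2b_2-b_3)
+\sum_{i\ge4}b_i(b_3-b_i).
\end{equation}
If $A$ is integral and reduced, then each term on the right is non-negative,
and each non-zero term is at least $b_3-1$. The following lemma is close to
results on negative spheres in \cite{DLW,Ch}.

\begin{lem}\label{lattice}
Let $S=aH-\sum b_iE_i$ be a $(-3)$-class.
\begin{enumerate}
\item[(1)] If $a>0$, then $S\in\cP_n$ and all $b_i\ge0$. If $a\ge2$, then
$b_i+b_j\le a$ for $i\ne j$.
\item[(2)] If $\om$ satisfies \eqref{reduced} and $\om(S)\ge0$, then
$S\in\cP_n$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma~\ref{curves} with $Z=S$, for a form making $S$ symplectic.
Recall that ordinary spheres are positive on all of $\cC(X)$, and hence
non-negative on $P_0,P_1,P_2$.

(1) An exceptional class $E=mS+\sum C_j$ has degree at least $ma$. If its
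degree is less than $a$, then $m=0$ and so $E\cdot S\ge0$. Taking $E=E_i$ and
$E=H-E_i-E_j$ gives the two inequalities.

We prove that $S$ is of type (c) by induction on $a$. For $a=1$ this follows
from \eqref{numerics}. Let $a\ge2$. Then $n\ge7$ by \eqref{numerics} and the
Cauchy--Schwarz inequality. Arrange the $b_i$ in decreasing order. If
$b_1+b_2+b_3>a$, the reflection in $H-E_1-E_2-E_3$ lowers the degree to
$2a-b_1-b_2-b_3\ge a/2>0$, and induction applies. Otherwise $S$ is reduced.
The left side of \eqref{noether} is $b_3-3$, so all terms on the right vanish
and $b_3=3$. Then every $b_i$ is $0$ or $3$, contrary to $\sum b_i=3a+1$.

(2) By (1) we may assume $a\le0$. If $a=0$, then $S=E_i-E_j-E_k$, and
$\mu_i\ge\mu_j+\mu_k$ forces $i<j$ and $i<k$.

Let $a<0$. We claim that $b_i\ge0$ for $i\ge3$. If not, $E_i\cdot S<0$, so
$E_i=mS+\sum C_j$ with $m\ge1$. One of the spheres, say $C_1$, must have
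positive degree. By Lemma~\ref{curves}(2), $C_1\cdot E_l\ge0$ for all $l$.
Hence $C_1\cdot P_k\ge c_1(C_1)$ for $k\ge3$, and \eqref{gens} gives
$\om(C_1)\ge\mu_3\,c_1(C_1)$. Since $\sum c_1(C_j)=m+1\ge2$, either
$c_1(C_1)\ge2$ or there is a second sphere. In both cases
$\mu_i\ge\sum\om(C_j)>\mu_3$, which is false. This proves the claim.

Now $b_1+b_2\le3a+1<0$, so $(3a+1)^2\le2(a^2+3)$, and $a=-1$. Thus
$\sum b_i=-2$ and $\sum b_i^2=4$, and only $b_1,b_2$ can be negative. This
leaves $2E_1-H$ and $2E_2-H$. The area of the latter is at most
$\mu_1+\mu_2-1<0$.
\end{proof}

\section{The inequalities}

\subsection{Lagrangian $\rp^2$'s in a rational surface}
Here $X\cong X_n$ with $n\ge1$, and we prove Theorem~\ref{main}.

\subsubsection{Necessity}
In the next lemma the class $[\om]$ need not be reduced.

\begin{lem}\label{one}
For every marking of $X$ and every Lagrangian $L\cong\rp^2$, the set
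$\cS(L)\cap\cP_n$ has exactly one element.
\end{lem}

\begin{proof}
\emph{There is at most one.} Let $S\ne S'$ in $\cS(L)$ come from $F$ and
$F'$, and put $p=F\cdot F'\ge0$. The class
\[
G=-\tfrac12(S+S')=F+F'+\tfrac12\Sigma
\]
has positive area and square $2p-1$. If $p\ge1$, then $G\cdot H>0$ by the
light cone lemma. If $p=0$, then $G\cdot S=1$ and $\iota G=F'$, so $G$ is
exceptional and $G\cdot H\ge0$. In both cases the degrees of $S$ and $S'$
have non-positive sum. Moreover, $S\equiv[L]\equiv S'$ modulo $2$. If both
classes were in $\cP_n$, their degrees would be $(0,0)$, $(-1,-1)$ or
$(\pm1,\mp1)$. But two distinct elements of $\cP_n$ with such degrees are
never congruent modulo $2$.

\emph{There is at least one.} If $\cS(L)$ has an element of positive degree,
we are done by Lemma~\ref{lattice}(1). Suppose that it has none. By
Lemma~\ref{cone}, $A=2H$ is non-negative on the exceptional classes of
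$\wt X$. It is an integral class of $\wt X$, with $A^2=4$ and
$\wt K\cdot A=-6$.

Choose a marking $\wt H,\wt E_0,\dots,\wt E_n$ of $\wt X$ in which the degree
$a>0$ of $A$ is least and its coefficients $b_1,b_2,\dots$ decrease. Then $A$
is reduced. By \eqref{noether}, $4-6b_3\ge0$, so $b_3=0$. Hence
$0\le b_1+b_2=3a-6\le a$ and $b_1^2+b_2^2=a^2-4$. There are two solutions:
\[
A=2\wt H\qquad\text{or}\qquad A=3\wt H-2\wt E_0-\wt E_1 .
\]
In the first case the lattice $A^\perp$ has the orthogonal basis
$G_i=\wt E_i$, $0\le i\le n$. In the second it has the orthogonal basis
\[
\Sigma_0=-\wt H+2\wt E_0-\wt E_1,\qquad G_1=\wt H-\wt E_0-\wt E_1,\qquad
G_i=\wt E_i\quad(2\le i\le n).
\]
The $G_i$ are exceptional, and $\Sigma_0^2=-4$. The class $\Sigma$ lies in
$A^\perp$, has square $-4$ and positive area, and $\wt K\cdot\Sigma=2$. So
either $\Sigma=G_p-G_q-G_r-G_s$ with distinct indices, or $\Sigma=\Sigma_0$.

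If $\Sigma=G_p-G_q-G_r-G_s$, then $G_q,G_r,G_s$ give three distinct elements
of $\cS(L)$ of degree $0$. Being congruent modulo $2$, they are
$E_i-E_j-E_k$, $E_j-E_i-E_k$ and $E_k-E_i-E_j$ for some $i,j,k$. One of these
lies in $\cP_n$.

If $\Sigma=\Sigma_0$, then $G_1,\dots,G_n$ are exceptional in $X$ by
Lemma~\ref{curves}(3). They have degree $0$, so they are $E_1,\dots,E_n$ in
some order. Say $G_l=E_1$. The class
\[
F=\wt H-\wt E_0-G_l=\tfrac14(A-\Sigma)-E_1
\]
is exceptional in $\wt X$, and $F\cdot\Sigma=1$. It gives
$-2F-\frac12\Sigma=2E_1-H\in\cS(L)$.
\end{proof}

We define $S_L$ to be this element. It is congruent to $[L]$ by
Lemma~\ref{flip}, and $\om(S_L)<0$ by \eqref{negative}.

\subsubsection{Sufficiency}\label{suff}
Let $S$ be any $(-3)$-class. Represent it by a symplectic sphere for some
form, and blow up a point of this sphere. We obtain a manifold $\wt X_0$ with
a symplectic $(-4)$-sphere $\Sigma$ and an exceptional sphere $F$ meeting it
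once. Lemma~\ref{flip} identifies the rational blow-down of $\Sigma$ with
$X$. Thus $X$ carries a form $\om_0$ with canonical class $K$, and an
$\om_0$-Lagrangian $L_0\cong\rp^2$ with $S\in\cS(L_0)$.

\begin{lem}\label{deform}
If $[\om]\in\cC(\wt X_0)$, then there is an $\om$-Lagrangian $L\cong\rp^2$
with $S\in\cS(L)$.
\end{lem}

\begin{proof}
The cone is open, so it contains $[\om]-\eps\Sigma$ for small $\eps>0$. By
(F3) and (F4), this class contains a form, deformation equivalent to the
original one, for which $\Sigma$ is symplectic. The rational blow-down gives
a form $\om_1$ on $X$ for which $L_0$ is Lagrangian. By \eqref{split}, it has
class $[\om]$ and canonical class $K$. By (F2) there is a symplectomorphism
$(X,\om_1)\to(X,\om)$ acting trivially on homology. Let $L$ be the image
of $L_0$.
\end{proof}

Now let $\om$ satisfy \eqref{reduced}, and let $S\in\cP_n$ have $\om(S)<0$.
By Lemma~\ref{one}, the other elements of $\cS(L_0)$ lie outside $\cP_n$. By
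Lemma~\ref{lattice}(2), they too have negative $\om$-area. Lemma~\ref{cone}
gives $[\om]\in\cC(\wt X_0)$, and Lemma~\ref{deform} gives $L$ with $S_L=S$.
This proves Theorem~\ref{main}(i).

\subsubsection{Uniqueness}
By Lemma~\ref{invariance}, each of the last two conditions in
Theorem~\ref{main}(ii) implies the first. For the converse we use
\cite[Proposition 4.3]{BLW}, which states the following. Suppose that $n$
pairwise orthogonal exceptional classes of $X_n$ are represented by disjoint
exceptional spheres in the complement of $L$, and also by such spheres in the
complement of $L'$. Then $L$ and $L'$ are smoothly isotopic, and are related
by a symplectomorphism acting trivially on homology.

Let $S\in\cP_n$ belong to both $\cS(L)$ and $\cS(L')$. The reflection in
$H-E_1-E_2-E_3$ takes $E_1-E_2-E_3$ to $2E_1-H$. The reflection in
$H-E_1-E_2-E_5$ takes $H-E_1-E_2-E_3-E_4$ to $E_5-E_3-E_4$. So, unless $n=4$
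and $S$ is of type (c), we can change the marking to have $S=2E_1-H$. Then
\eqref{iota} gives
\[
E_1=\iota H-\iota E_1-F,\qquad E_i=\iota E_i\quad(i\ge2).
\]
By \eqref{marking}, these classes are exceptional in $\wt X$. By
Lemma~\ref{curves}(3), they are represented by disjoint exceptional spheres
in $\wt X\setminus\Sigma\subset X\setminus L$. The same holds for $L'$, and
the quoted result applies.

In the remaining case $n=4$ and $[L]$ is characteristic, so every exceptional
sphere meets $L$. Blow up a small ball disjoint from $L\cup L'$, and call the
new exceptional sphere $C$. The class $S$ still lies in $\cS(L)\cap\cS(L')$.
By the case $n=5$, a homologically trivial symplectomorphism $g$ takes $L$ to
$L'$. The spheres $C$ and $g(C)$ avoid $L'$. Applying Lemma~\ref{curves}(4)
in a small rational blow-up of $L'$, we arrange that $g(C)=C$. The groups
$\mathrm{Symp}(S^2)$ and $\mathrm{Map}(S^2,S^1)$ are connected. So, by the
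symplectic neighbourhood theorem, a further isotopy supported near $C$ makes
$g$ the identity near $C$. Now $g$ descends to a homologically trivial
symplectomorphism of $X_4$ taking $L$ to $L'$. Every such symplectomorphism
is isotopic to the identity \cite{LLW}. This completes the proof of
Theorem~\ref{main}.

\subsection{The explicit inequalities}\label{sec:explicit}
We turn to Corollary~\ref{explicit}. By \eqref{numerics}, the elements of
$\cP_n$ of degrees $1$, $2$, $3$ have the form
\[
H-E_I\ \ (|I|=4),\qquad 2H-E_I\ \ (|I|=7),\qquad
3H-E_I-2E_l\ \ (|I|=8,\ l\notin I).
\]
All of these occur, since a reflection takes each form to the preceding one.
Together with types (a) and (b), they give the five rows of the table.

\begin{lem}\label{high}
If $S\in\cP_n$ has degree $a\ge4$, then $n\ge10$. If also $\sum\mu_i\le3$,
then $\om(S)\ge0$.
\end{lem}

\begin{proof}
Arranging the $b_i$ in decreasing order does not increase $\om(S)$, so assume
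this done. Let $m$ be the number of non-zero $b_i$. For $a\ge5$, the
inequality $(3a+1)^2\le m(a^2+3)$ gives $m\ge10$. For $a=4$ the same follows
from $0\le\sum_{i\le m}(b_i-1)(b_i-2)=2m-20$.

The number $c_1\cdot P_k$ equals $3,2,4$ for $k=0,1,2$, and $9-k$ for
$k\ge3$. By Lemma~\ref{lattice}(1), $b_1+b_2\le a$ and
\[
S\cdot P_0=a,\quad S\cdot P_1=a-b_1,\quad S\cdot P_2\ge a,\quad
S\cdot P_k\ge\max(m-k-1,\,-1)\ \ (k\ge3).
\]
If $b_1\le a-2$, then $S\cdot P_k\ge c_1\cdot P_k$ for all $k$. Otherwise
$b_1=a-1$ and $b_2=1$, so $m=2a+3\ge11$. Then
$S\cdot P_k\ge\frac12\,c_1\cdot P_k$ for all $k$. Since
$c_1\cdot[\om]=3-\sum\mu_i\ge0$, the lemma follows from \eqref{gens}.
\end{proof}

This proves the existence statement in (i). In the first four rows, the mod
$2$ class determines $S$ among the classes of degree at most $3$. In the last
row, the areas of the classes given by two indices $l\ne l'$ add up to
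$2(3-\mu_I-\mu_l-\mu_{l'})\ge0$, so at most one is negative. Uniqueness now
follows from Theorem~\ref{main}(ii).

For (ii), put $T=3H-E_1-\dots-E_9$ and
\begin{equation}\label{Sk}
S_k=E_1-E_2-E_{10}+2kT,\qquad k\ge0 .
\end{equation}
The group $W_9$ is the affine Weyl group of type $\mathsf E_8$. It fixes
$E_{10}$ and acts transitively on the real roots, which include all
$E_1-E_2+2kT$. So $S_k=w_kS_0$ for some $w_k\in W_9$, and $S_k\in\cP_n$ by
Lemma~\ref{lattice}(1). For small $\delta>0$ take
\[
\mu_1=\dots=\mu_9=\tfrac13(1-\delta^2),\qquad \mu_{10}=\delta .
\]
This reduced class has square $\delta^2-\delta^4>0$. By (F3) it is
symplectic, and it stays so after adding sufficiently small
$\mu_{11},\dots,\mu_n$. We have $\om(S_k)=6k\delta^2-\delta$. Thus each
$k<1/(6\delta)$ gives a Lagrangian $\rp^2$ in the class $E_1+E_2+E_{10}$, and
no two of them are smoothly isotopic.

For (iii), if one of the stated inequalities fails, then a class in $\cP_n$
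of degree at most $1$ has negative area. Suppose that they all hold. Summing
$\mu_{i+2}\le\mu_i-\mu_{i+1}$ over $i\ge3$ gives $\sum_{i\ge5}\mu_i\le\mu_3$,
so $\sum\mu_i\le\frac43$. Hence (i) applies, and none of its five
inequalities is satisfied.

\subsection{The blown-up ball}
We prove Corollary~\ref{ball}. Compactify $B_n(\mu_1,\dots,\mu_n)$ to
$(X_n,\om)$ by adding a line $\ell$, and use the resulting marking. For
$S=E_i-E_j-E_k$, formula \eqref{iota} shows that $\iota H=H$, and that the
periods of $[\om]$ on the remaining classes of \eqref{marking} are the
numbers \eqref{sizes}. By (F3), the condition of the corollary therefore says
that $[\om]\in\cC(\wt X)$. Here $\wt X$ is the rational blow-up of any
projective plane whose set $\cS$ contains $S$.

Let $L$ be a Lagrangian $\rp^2$ disjoint from $\ell$. Then $\ell$ survives in
a small rational blow-up of $L$, where it pairs non-negatively with every
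exceptional class. So $S_L$ has non-positive degree. The degree is even,
because $L\cap\ell=\varnothing$. Hence $S_L$ is of type (b). By
\eqref{negative} and Lemma~\ref{cone}, $[\om]\in\cC(\wt X)$.

Conversely, assume the condition and run the construction of \S\ref{suff}.
Represent $S$ by a twice blown-up exceptional curve disjoint from a line. In
the proof of Lemma~\ref{deform}, apply (F4) to the union of $\Sigma$ and this
line. We obtain an $\om$-Lagrangian $L$ of class $E_i+E_j+E_k$, disjoint from
a symplectic sphere $\ell'$ of class $H$. The spheres $\ell'$ and $\ell$ are
Hamiltonian isotopic: join almost complex structures preserving them by a
generic path, and follow the unique curve of class $H$ through two generic
points (see \cite{We}). The isotopy moves $L$ into $X_n\setminus\ell$.

Finally, suppose that the three largest sizes have sum at most $1$. After
reordering, \eqref{reduced} holds and $i<j<k$. We saw in \S\ref{suff} that
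$\om(S)<0$ then already implies $[\om]\in\cC(\wt X_0)$.

\subsection{The triangle inequality in other manifolds}
It remains to prove Theorem~\ref{universal}. For its first part it suffices,
by \eqref{negative} and symmetry, to show that $E_1-E_2-E_3\in\cS(L)$.

\subsubsection{Rational manifolds}
Let $X\cong X_n$ with $n\le9$, and fix any marking. Blowing down $E_2,E_3$
and then blowing up two points of $E_1$ shows that $S=E_1-E_2-E_3$ is a
$(-3)$-class. Take $L_0$ as in \S\ref{suff}. Then
$S_{L_0}\equiv S\equiv S_L$ modulo $2$. By Lemma~\ref{high} and the list
preceding it, distinct elements of $\cP_n$ are not congruent when $n\le9$. So
$S_{L_0}=S_L$. As one element determines the whole set, we get
$S\in\cS(L_0)=\cS(L)$.

For $n\ge10$ the set $\cP_n$ lies in a single $W_n$-orbit. So there is a
marking in which $S_L$ is the class $S_0$ of \eqref{Sk}. By the light cone
lemma $\om(T)>0$, and hence $\om(S_k)>0$ for large $k$. The exceptional
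classes $w_kE_1$, $w_kE_2$, $w_kE_{10}$ are pairwise orthogonal, and their
sum is congruent to $S_k\equiv[L]$. Their areas violate the triangle
inequality.

\subsubsection{Non-rational manifolds}
We use three more known facts.

First, let $X$ be a blow-up of an irrational ruled surface, with fibre class
$f$. Then $E_1,E_2,E_3$ extend to an orthogonal system $E_1,\dots,E_N$ such
that the exceptional classes are exactly the $E_i$ and $f-E_i$. Every
spherical class lies in their span, $f^2=f\cdot E_i=0$, and $K\cdot f=-2$;
see \cite{LL}.

Second, a closed symplectic $4$-manifold containing a positively immersed
symplectic sphere with $c_1\ge2$ is rational or ruled \cite{Mc1}. A connected
union of distinct simple $J$-holomorphic spheres can be turned into a
positively immersed sphere by perturbing it and smoothing the nodes along a
spanning tree. Hence:
\begin{enumerate}
\item[$(*)$] in a manifold which is neither rational nor ruled, such a union
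has total Chern number at most $1$.
\end{enumerate}
In particular, distinct exceptional classes are then orthogonal.

Third, suppose that $X$ is not minimal and $\wt X\setminus\Sigma$ contains no
exceptional sphere. Then $\wt X$ contains an exceptional sphere $F$ with
$F\cdot\Sigma=1$. This is part of the minimality theorem of \cite{D1}.

An exceptional sphere in $\wt X\setminus\Sigma$ pairs evenly with
$E_1+E_2+E_3$. By the first two facts it is orthogonal to each of these three
classes, so we can blow it down without changing the hypotheses or the three
areas. After finitely many such steps, the third fact provides a class
$S\in\cS(L)$. By Lemma~\ref{flip}, $S$ is represented by a sphere which is
symplectic for a form with the same exceptional classes, and
$S\equiv E_1+E_2+E_3$.

It is enough to find in $\cS(L)$ one class $E_i-E_j-E_k$ with
$\{i,j,k\}=\{1,2,3\}$. Indeed, \eqref{mutation} with $G=E_j$ and $G=E_k$ then
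gives the other two.

If $X$ is ruled, then $S=cf\pm E_1\pm E_2\pm E_3$ with $c$ even. Since
$K\cdot S=1$, either $S$ has the required form or $S=E_1+E_2+E_3-2f$. In the
latter case \eqref{mutation} with $G=f-E_1$ gives $E_1-E_2-E_3\in\cS(L)$.

If $X$ is not ruled, apply Lemma~\ref{curves} with $Z=S$. The three numbers
$E_i\cdot S$ are odd. If all were positive, then $S\cup E_1\cup E_2\cup E_3$
would be a connected holomorphic curve with $c_1=2$, contrary to $(*)$. So we
may assume $E_1\cdot S<0$. Then $E_1=mS+\sum C_j$ with $m\ge1$, and no $C_j$
has class $E_1$. By $(*)$ and the proof of Lemma~\ref{curves}(2),
$E_i\cdot C_j=0$ unless $C_j$ has class $E_i$. Pairing with $E_1$ gives
$m=1$. Thus $\sum c_1(C_j)=2$, and there are at most two spheres $C_j$.
Pairing with $E_2$ and $E_3$ shows that both classes occur among them. Hence
$S=E_1-E_2-E_3$, and Theorem~\ref{universal} is proved. \qed

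\begin{thebibliography}{DLW}

\bibitem[Ada]{Ada} N.~Adaloglou, \emph{Embeddings and disjunction of
Lagrangian pinwheels via rational blow-ups}, arXiv:2405.02110.

\bibitem[AH]{AH} N.~Adaloglou, J.~Hauber, \emph{Pinwheels in symplectic
rational and ruled surfaces and non-squeezing of rational homology balls},
arXiv:2503.16250.

\bibitem[Bon]{Bon} F.~Bonahon, \emph{Diff\'eotopies des espaces
lenticulaires}, Topology \textbf{22} (1983).

\bibitem[BLW]{BLW} M.~S.~Borman, T.-J.~Li, W.~Wu, \emph{Spherical Lagrangians
via ball packings and symplectic cutting}, Selecta Math. \textbf{20} (2014),
261--283; arXiv:1211.5952.

\bibitem[Ch]{Ch} W.~Chen, \emph{Finite group actions on symplectic
Calabi--Yau $4$-manifolds with $b_1>0$}, J. G\"okova Geom. Topol. \textbf{14}
(2020).

\bibitem[DHL]{DHL} B.~Dai, C.-I~Ho, T.-J.~Li, \emph{Non-orientable Lagrangian
surfaces in rational $4$-manifolds}, arXiv:1902.08901.

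\bibitem[D1]{D1} J.~G.~Dorfmeister, \emph{Minimality of symplectic fiber sums
along spheres}, Asian J. Math. \textbf{17} (2013); arXiv:1005.0981.

\bibitem[D2]{D2} J.~G.~Dorfmeister, \emph{Kodaira dimension of fiber sums
along spheres}, Geom. Dedicata \textbf{177} (2015); arXiv:1008.4447.

\bibitem[DLW]{DLW} J.~G.~Dorfmeister, T.-J.~Li, W.~Wu, \emph{Stability and
existence of surfaces in symplectic $4$-manifolds with $b^+=1$}, J. Reine
Angew. Math. \textbf{742} (2018); arXiv:1407.1089.

\bibitem[EU]{EU} J.~D.~Evans, G.~Urz\'ua, \emph{Antiflips, mutations, and
unbounded symplectic embeddings of rational homology balls},
arXiv:1807.06073.

\bibitem[Gm]{Gm} R.~Gompf, \emph{A new construction of symplectic manifolds},
Ann. of Math. \textbf{142} (1995).

\bibitem[HLS]{HLS} H.~Hofer, V.~Lizan, J.-C.~Sikorav, \emph{On genericity for
holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom.
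Anal. \textbf{7} (1997).

\bibitem[KK]{KK} Y.~Karshon, L.~Kessler, \emph{Distinguishing symplectic
blowups of the complex projective plane}, J. Symplectic Geom. \textbf{15}
(2017); arXiv:1407.5312.

\bibitem[LLW]{LLW} J.~Li, T.-J.~Li, W.~Wu, \emph{The symplectic mapping class
group of $\cp^2\#n\overline{\cp}{}^2$ with $n\le4$}, Michigan Math. J.
\textbf{64} (2015).

\bibitem[Li]{Li} T.-J.~Li, \emph{Smoothly embedded spheres in symplectic
$4$-manifolds}, Proc. Amer. Math. Soc. \textbf{127} (1999).

\bibitem[LL]{LL} T.-J.~Li, A.-K.~Liu, \emph{Uniqueness of symplectic
canonical class, surface cone and symplectic cone of $4$-manifolds with
$b^+=1$}, J. Differential Geom. \textbf{58} (2001), 331--370.

\bibitem[Mc1]{Mc1} D.~McDuff, \emph{Immersed spheres in symplectic
$4$-manifolds}, Ann. Inst. Fourier \textbf{42} (1992).

\bibitem[Mc2]{Mc2} D.~McDuff, \emph{From symplectic deformation to isotopy},
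in: Topics in symplectic $4$-manifolds, International Press, 1998.

\bibitem[MO]{MO} D.~McDuff, E.~Opshtein, \emph{Nongeneric $J$-holomorphic
curves and singular inflation}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem[MP]{MP} D.~McDuff, L.~Polterovich, \emph{Symplectic packings and
algebraic geometry}, Invent. Math. \textbf{115} (1994).

\bibitem[PSU]{PSU} H.~Park, D.~Shin, G.~Urz\'ua, \emph{Simple embeddings of
rational homology balls and antiflips}, arXiv:1904.04927.

\bibitem[SS]{SS} V.~Shevchishin, G.~Smirnov, \emph{Symplectic triangle
inequality}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1389--1397;
arXiv:1908.10895.

\bibitem[We]{We} C.~Wendl, \emph{Holomorphic curves in low dimensions},
Lecture Notes in Math. \textbf{2216}, Springer, 2018.

\end{thebibliography}
\end{document}
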